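\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\begin{document}

\title{Revenue sharing at music streaming platforms:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berganti\~{n}os and Moreno-Ternero characterized the \textit{weighted},
\textit{pro-rata} and \textit{user-centric} indices for dividing
subscription revenues among artists. We give a short, self-contained proof
of their theorem. One observation about removing a user turns the two axioms
that distinguish pro-rata from user-centric into conditions on weights, and
one auxiliary streaming profile then solves both conditions. The argument
also shows that these axioms need only be imposed on pairs of users who
played some artist the same positive number of times.
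\end{abstract}

\section{Introduction}

In 2014, the band Vulfpeck uploaded an album of silent tracks to Spotify and
invited its fans to leave it playing overnight. The stunt earned royalties
because the platform pooled subscriptions and paid by the stream, so that a
heavy user could direct much more money than she had contributed. That way
of paying artists is known as \textbf{pro-rata}. Its main rival,
\textbf{user-centric}, divides each subscription separately, according to
the streams of the person who paid it.

Berganti\~{n}os and Moreno-Ternero (2023) identified the principles that
these methods share and the ones that separate them. Their main theorem has
three statements. First, \textit{homogeneity} and \textit{additivity}
characterize the \textbf{weighted} indices, in which all the streams of a
user carry a common weight. Second, adding \textit{equal individual impact
of similar users} leaves only pro-rata. Third, adding \textit{equal global
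impact of users} instead leaves only user-centric.

We prove the three statements in less than a page, without appealing to any
earlier result. The first one follows by reading the weight off a single
artist. For the other two, we note that the departure of a user lowers a
weighted index by her weighted profile. Each impact axiom thus says that a
certain number is the same for two users: the weight per stream in one case,
and the total weight in the other. A single intermediate user links any
given user to a fixed benchmark, and shows in both cases that this number is
constant.

\subsection{Related literature}

The model, the axioms and the theorem all come from Berganti\~{n}os and
Moreno-Ternero (2023). We also borrow two devices from their proof: the
reduction to one-user problems, and the profile in which all entries but one
equal $1$. Their proof is elementary, and what we contribute is the removal
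of several of its steps.

For the first statement, they treat unplayed artists separately, sum over
the remaining artists, and solve the resulting equation to express the
weight through the total index. They need that expression again for the
third statement, whereas we never compute it. For the second and third
statements, they give four separate arguments, namely, two verifications and
two uniqueness proofs. Their uniqueness proof for pro-rata makes three
comparisons, through two auxiliary profiles. We replace the four arguments
with one reformulation of the axioms, which covers both directions, and one
pair of comparisons, which covers both indices and uses one auxiliary
profile.

Later papers build on the theorem. Berganti\~{n}os and Moreno-Ternero (2025)
quote it and then weaken homogeneity to a null-artist axiom. They obtain
indices that are sums over users, and they describe the impact axioms as
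restrictions on the summands. Our conditions (\ref{ind}) and (\ref{glob})
are in the same spirit. Deriving the present theorem from theirs would
require their characterizations, followed by an argument from homogeneity to
identify the summands. Berganti\~{n}os and Moreno-Ternero (2026) invoke the
first statement to characterize pro-rata with monotonicity axioms, and one
of their proofs compares weights by altering a profile one entry at a time.
Neither paper sets out to reprove the theorem, and we know of no shorter
proof of it than the one below.\footnote{Our step-by-step comparison is with
the October 2023 preprint. We have not examined the appendix of its journal
version, or that of Berganti\~{n}os and Moreno-Ternero (2025).}

Gon\c{c}alves-Dosantos et al.\ (2024) characterize the two methods with
other axioms, including immunity to the merging and splitting of content
providers. Alaei et al.\ (2022) compare them from the viewpoints of the
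platform and the artists. The use of additivity to reduce a problem to
elementary ones goes back to Shapley (1953).

Section 2 sets up the model. Section 3 states the axioms, the theorem and a
by-product of our argument. Section 4 concludes, and the appendix contains
the proofs.

\section{Streaming problems}

Fix a set of artists $N=\{1,\dots,n\}$, with $n\geq 2$.\footnote{The case of
one artist is settled in the appendix. No axiom relates problems with
different sets of artists. If that set is allowed to vary, the results apply
to each $N$ in turn, with weights and scale factors that may depend on $N$.}
Potential users are labeled by the positive integers. A \textbf{profile} is
a nonzero vector $x=(x_i)_{i\in N}$ of nonnegative integers, which records
how often a user played each artist. We write $|x|=\sum_{i\in N}x_i$, and
$\mathbf{1}=(1,\dots,1)$. Two profiles $x$ and $y$ are \textbf{linked} if
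$x_i=y_i>0$ for some artist $i$.

A \textbf{streaming problem} $(M,t)$ consists of a nonempty finite set $M$
of users and a matrix $t=(t_{ij})_{i\in N,j\in M}$ whose columns $t_{.j}$
are profiles. Deleting column $j$ leaves the matrix $t^{-j}$. Each of the
$m$ users in $M$ pays one unit.

An \textbf{index} $I$ assigns to every problem a nonzero vector
$I(M,t)\in\mathbb{R}_+^N$. The revenue is divided in proportion to that
vector, so artist $i$ is paid
\begin{equation*}
R_i^I(M,t)=\frac{I_i(M,t)}{\sum_{k\in N}I_k(M,t)}\,m.
\end{equation*}
Following Berganti\~{n}os and Moreno-Ternero (2023), we do not distinguish
an index from its positive multiples, which pay the same amounts.

A \textbf{weight system} $\omega$ specifies a number $\omega(j,x)>0$ for
every user $j$ and every profile $x$. It defines the \textbf{weighted index}
\begin{equation*}
I^{\omega}(M,t)=\sum_{j\in M}\omega(j,t_{.j})\,t_{.j}.
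\end{equation*}
The \textbf{pro-rata} index $P$ is the case $\omega(j,x)=1$, and the
\textbf{user-centric} index $U$ is the case $\omega(j,x)=1/|x|$.

\begin{example}
\label{ex}
With two artists and $M=\{1,2,3\}$, take
\begin{equation*}
t=\begin{pmatrix}1&4&4\\1&1&6\end{pmatrix}.
\end{equation*}
Then $P(M,t)=(9,8)$ and $U(M,t)=(1.7,\,1.3)$. The first and third columns
are not linked, but the middle column is linked to both.
\end{example}

\section{An axiomatic approach}

The first axiom asks that artists with proportional streams have
proportional indices.

\medskip
\textbf{Homogeneity.} In every problem $(M,t)$, if artists $i,k$ and a real
number $\lambda\geq 0$ satisfy $t_{ij}=\lambda t_{kj}$ for all $j\in M$, then
\begin{equation*}
I_i(M,t)=\lambda I_k(M,t).
\end{equation*}

The second allows separate markets to be evaluated separately.

\medskip
\textbf{Additivity.} In every problem $(M,t)$, if $M$ is partitioned into
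nonempty sets $M^1$ and $M^2$, with submatrices $t^1$ and $t^2$, then
\begin{equation*}
I(M,t)=I(M^1,t^1)+I(M^2,t^2).
\end{equation*}

The last two compare the effects of losing one user or another. One takes
the viewpoint of a single artist, and the other that of all artists
together.

\medskip
\textbf{Equal individual impact of similar users.} In every problem $(M,t)$,
if distinct users $j,h\in M$ and an artist $i$ satisfy $t_{ij}=t_{ih}$, then
\begin{equation*}
I_i(M\setminus\{j\},t^{-j})=I_i(M\setminus\{h\},t^{-h}).
\end{equation*}

\textbf{Equal global impact of users.} In every problem $(M,t)$, and for all
distinct users $j,h\in M$,
\begin{equation*}
\sum_{i\in N}I_i(M\setminus\{j\},t^{-j})
=\sum_{i\in N}I_i(M\setminus\{h\},t^{-h}).
\end{equation*}

\begin{theorem}[Berganti\~{n}os and Moreno-Ternero, 2023]
\label{main}
Let $I$ be an index.

$(a)$ $I$ is homogeneous and additive if and only if it is a weighted index.

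$(b)$ $I$ is homogeneous, additive and satisfies equal individual impact of
similar users if and only if $I=cP$ for some $c>0$.

$(c)$ $I$ is homogeneous, additive and satisfies equal global impact of
users if and only if $I=cU$ for some $c>0$.
\end{theorem}

Example \ref{ex} displays the idea behind $(b)$ and $(c)$. Under either
impact axiom, users with linked profiles must be treated alike, in weight
per stream or in total weight. The middle user passes that equality from the
third user to the first. The appendix shows that such a middle user is
always available.

Since only linked profiles are ever compared, the proof gives somewhat more
than the theorem states.

\begin{corollary}
\label{weak}
Theorem \ref{main} remains true if homogeneity is required only in one-user
problems, and each impact axiom only in two-user problems whose profiles are
linked.
\end{corollary}

Thus, the two methods do not differ in which users have to be treated alike.
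They differ only in whether the impact of those users is measured on one
artist or on all of them.

\section{Conclusion}

We have given a short proof of the characterizations of the weighted,
pro-rata and user-centric indices, in which the last two follow from the
same argument. Its one auxiliary profile cannot be dispensed with. Indeed,
let $x$ be a profile with no entry equal to $1$, and suppose that only $x$
and $\mathbf{1}$ were admissible. Giving weight $2$ to the former and weight
$1$ to the latter would satisfy all the axioms in $(b)$, without yielding
pro-rata.

\section{Appendix}

\subsection*{Proof of Theorem \ref{main}}

$(a)$ A weighted index is additive because it is a sum over users. It is
homogeneous because, in a given problem, it applies the same linear function
to every row of $t$.

Conversely, let $I$ be homogeneous and additive. Given a user $j$ and a
profile $x$, choose $k$ with $x_k>0$ and set
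$\omega(j,x)=I_k(\{j\},x)/x_k$. \textit{Homogeneity}, with
$\lambda=x_i/x_k$ for each $i\in N$, gives
\begin{equation*}
I(\{j\},x)=\omega(j,x)\,x.
\end{equation*}
The left side is nonnegative and nonzero, so $\omega(j,x)>0$. Summing over
users, \textit{additivity} gives $I=I^{\omega}$.

\medskip
$(b)$ and $(c)$. By $(a)$, we only need to find the weighted indices
$I^{\omega}$ that satisfy each impact axiom. Removing a user $j$ with
profile $x$ subtracts the vector $\omega(j,x)\,x$ from $I^{\omega}$. The
individual axiom equates the $i$th entries of two such vectors when the two
profiles agree at $i$, which is automatic if their common entry is $0$. The
global axiom equates the sums of their entries. Hence the axioms are
equivalent, respectively, to the following conditions, for all users
$j\neq h$ and all profiles $x,y$:
\begin{align}
\omega(j,x)&=\omega(h,y)\quad\text{if $x$ and $y$ are linked,}\label{ind}\\
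\omega(j,x)\,|x|&=\omega(h,y)\,|y|.\label{glob}
\end{align}
The weights $c$ of $cP$ satisfy (\ref{ind}), and the weights $c/|x|$ of $cU$
satisfy (\ref{glob}).

Conversely, take any user $j$ and profile $x$. Choose $k$ with $x_k>0$ and a
user $h\notin\{1,j\}$, and let $y$ be $\mathbf{1}$ with its $k$th entry
replaced by $x_k$. Then $y$ is linked to $x$ through artist $k$, and to
$\mathbf{1}$ through any other artist. Therefore,
\begin{align*}
(\ref{ind})&\ \Longrightarrow\
\omega(j,x)=\omega(h,y)=\omega(1,\mathbf{1}),\\
(\ref{glob})&\ \Longrightarrow\
\omega(j,x)\,|x|=\omega(h,y)\,|y|=n\,\omega(1,\mathbf{1}).
\end{align*}
The rightmost terms are positive and depend on neither $j$ nor $x$. So
$I^{\omega}$ is a positive multiple of $P$ in the first case, and of $U$ in
the second. \hfill$\blacksquare$

\subsection*{Proof of Corollary \ref{weak}}

The converse in $(a)$ uses homogeneity only in one-user problems. The
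converse in $(b)$ and $(c)$ uses (\ref{ind}) and (\ref{glob}) only for
linked profiles, and each such instance is the corresponding axiom in the
problem formed by the two users concerned. The other direction follows from
Theorem \ref{main}. \hfill$\blacksquare$

\subsection*{Boundary cases}

If $n=1$, the proofs of $(a)$ and $(c)$ apply unchanged, as (\ref{glob})
does not require linked profiles. Every index then pays $m$ to the only
artist, so $(b)$ holds trivially as a statement about rewards. It fails as a
statement about multiples of $P$, because $U(M,t)=m$ then satisfies all
three axioms. The original proof of $(b)$ also uses a second artist.

If users $1$ and $2$ are the only potential users, let $h$ be the one other
than $j$. The same two comparisons lead from $(j,x)$ to $(h,y)$ and then to
$(j,\mathbf{1})$, and either condition gives
$\omega(1,\mathbf{1})=\omega(2,\mathbf{1})$. The conclusion is unchanged.

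Finally, the proof never uses that streams are integers, so it also covers
nonnegative real streaming times.

\section*{References}

\begin{description}
\item Alaei, S., Makhdoumi, A., Malekian, A., Peke\v{c}, S. (2022).
Revenue-sharing allocation strategies for two-sided media platforms:
Pro-rata vs.\ user-centric. \textit{Management Science} 68(12), 8699--8721.

\item Berganti\~{n}os, G., Moreno-Ternero, J.D. (2023). Revenue sharing at
music streaming platforms. arXiv:2310.11861. Journal version:
\textit{Management Science} 71(10), 2025, doi:10.1287/mnsc.2023.03830.

\item Berganti\~{n}os, G., Moreno-Ternero, J.D. (2025). New methods to
compensate artists in music streaming platforms. arXiv:2510.25275.

\item Berganti\~{n}os, G., Moreno-Ternero, J.D. (2026). Monotonicity in
streaming problems. arXiv:2610.25167.

\item Gon\c{c}alves-Dosantos, J.C., Mart\'{\i}nez, R., S\'{a}nchez-Soriano,
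J. (2024). Measures of relevance to the success of streaming platforms.
arXiv:2403.08421.

\item Shapley, L.S. (1953). A value for $n$-person games. In H.W. Kuhn and
A.W. Tucker (eds.), \textit{Contributions to the Theory of Games II},
Princeton University Press, 307--317.
\end{description}

\end{document}
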